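# On the Hölder exponents of the devil's staircases in families of gap maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The topological entropy of a one-hump map with a gap depends on the size of the gap as a devil's staircase. Exact Hölder exponents of such staircases have been known for maps of constant slope. We compute them for nonlinear expanding maps. The starting point is a two-sided estimate of the entropy lost between any two admissible gaps. Outside a set of parameters of Hausdorff dimension zero, the pointwise exponent at a bifurcation equals the entropy divided by the upper Lyapunov exponent of the gap edge. We also obtain the local exponent and the local multifractal spectrum. The fractal dimension and the escape rate obey different laws: in particular, the exponent of the dimension is the dimension itself, whatever the slopes. For the gap-tent map we exhibit a parameter with an anomalous one-sided exponent, and we disprove the $L^1$ convergence conjecture of Życzkowski and Bollt.

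## 1. Introduction

A chaotic oscillator can carry a message in its symbolic dynamics, at a rate bounded by its topological entropy. To protect the symbols from noise one keeps the orbit out of a gap around the partition point [2]. A wider gap gives more protection and less capacity. We ask how much capacity a small widening costs.

Życzkowski and Bollt [1] studied this trade-off for the tent map. They expressed the entropy through a fractal measure, located the plateaus of the resulting devil's staircase, and argued that the dimension and the escape rate behave in the same way. The staircase property holds for much wider classes of maps [3, 4]. It is also known for dimensions and escape rates of other open systems [5, 6, 7].

The steepness of the staircase is measured by Hölder exponents. For a function $F$, the *pointwise* exponent is
$$\alpha_F(y)=\liminf_{z\to y}\frac{\ln|F(z)-F(y)|}{\ln|z-y|}.$$
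The *local* exponent $\tilde\alpha_F(y)$ is the supremum of those $s$ for which $F$ is $s$-Hölder on a neighbourhood of $y$.

For the doubling map with a hole at $0$, Carminati and Tiozzo [8] proved that both exponents of the dimension equal the dimension, and asked how universal this phenomenon is. Tiozzo [9] proved, in terms of kneading angles, that the gap-tent staircase has $\tilde\alpha_h=h/\ln2$ off the plateaus. Recent extensions treat $\beta$-transformations [10] and core entropy [11]. In all these cases the expanding map has constant slope. For variable slope, Bandtlow and Rugh [12] gave lower bounds involving the maximal expansion of the map. For the quadratic family without a gap, Dobbs and Mihalache [13] showed that the exponent is the entropy divided by the Lyapunov exponent, provided the latter exists and the critical orbit recurs slowly.

We consider continuous maps $f:[0,1]\to[0,\infty)$ which increase strictly on $[0,x_c]$ and decrease strictly on $[x_c,1]$, with $f(0)=f(1)=0$ and $f(x_c)\ge1$. The gap at *level* $y=1-\varepsilon$ is $\{f>y\}$. For every $y<1$ we assume that $f$ is $C^1$, with $\ln|f'|$ Hölder continuous, on $\{f\le y\}$, and that for some $C$ and $\kappa>1$
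$$|(f^n)'(x)|\ge C^{-1}\kappa^n\quad\text{whenever } f(x),\dots,f^n(x)\le y. \tag{1}$$
This class contains the gap-tent map of [1], skew tent maps and the logistic map $4x(1-x)$.

Our results for the entropy $h$, the dimension $d$ and the escape rate $E$ are summarized below. Here $\chi^\pm$ are the upper and lower Lyapunov exponents of the gap edge, and $\chi_{\min},\chi_{\max}$ are the extreme Lyapunov exponents on the chaotic saddle. The precise hypotheses appear in Propositions 2–4.

| staircase | pointwise exponent | local exponent |
|---|---|---|
| entropy | $h/\chi^+$ | $h/\chi_{\max}$ |
| dimension | $d$ | $d$ |
| escape rate | $1-E/\chi^-$ | $1-E/\chi_{\min}$ |

For the tent map all six entries equal $h/\ln 2$.

Section 2 fixes the notation and lists the known facts we need. Section 3 estimates the increments of the entropy. Section 4 gives the pointwise exponent, including an exact one-sided formula with no exceptional set. Section 5 builds parameters with prescribed orbits, which Section 6 uses to find the local exponent and the multifractal spectrum. Section 7 treats the dimension and the escape rate. The conjecture of [1] is disproved in the Appendix.

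## 2. Entropy, Pressure and Kneading Series of a Gap Map

Let
$$K(y)=\{x: f^n(x)\le y\text{ for all }n\ge0\},\qquad h(y)=h_{top}(f|K(y)).$$
The *admissible* levels form the compact, nowhere dense set $A=\{y\in[0,1]:y\in K(y)\}$. The maximum of any compact forward invariant set is admissible, and $K(y)=K(\max K(y))$.

Let $G\subset A$ be the set of levels $y<1$ at which $h$ is not locally constant. Let $G_0\subset G$ consist of those at which every widening of the gap costs entropy, that is, $h(x)<h(y)$ for all $x<y$. The set $G\setminus G_0$ consists of upper ends of plateaus and is countable.

For $y\in A$ with $h(y)>0$ we have $f(y)<x_c<y$. Put $X_y=[f(y),y]$. By (1), $f(x)>x$ on $(0,x_c]$, so orbits leave $X_y$ only through the gap. The *saddle* $\Omega(y)=K(y)\cap X_y$ carries every ergodic measure of $K(y)$ other than the point mass at $0$. For $y\notin A$ we set $\Omega(y)=\Omega(\max K(y))$.

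The $i$-th symbol of $x$ is **L** or **R** according to the side of $x_c$ on which $f^{i-1}(x)$ lies. Let $N(x,x')$ be the first index at which the symbols of $x$ and $x'$ differ. Put $\Lambda_n(x)=\ln|(f^n)'(x)|$, and let $\chi^+(x)$ and $\chi^-(x)$ be the upper and lower limits of $\Lambda_n(x)/n$.

We write $\asymp$ for equality up to bounded positive factors. In metric estimates all levels lie below a fixed $y^+<1$. If $x,x'\in K(y^+)$ and $N=N(x,x')$, then $f^i[x,x']$ misses the gap for $i<N-1$ and covers it for $i=N-1$. Hence (1) gives the usual distortion bounds
$$|\Lambda_n(x)-\Lambda_n(x')|\le C\quad(n\le N),\qquad |x-x'|\asymp e^{-\Lambda_N(x)}. \tag{2}$$

For a word $w$, let $\Lambda(w)$ be the value of $\Lambda_{|w|}$ at some point of $K(y^+)$ whose itinerary starts with $w$. Then $\Lambda(uv)=\Lambda(u)+\Lambda(v)+O(1)$. The pressure is
$$P_y(\beta)=\lim_{n\to\infty}\frac1n\ln\sum_{|w|=n}e^{-\beta\Lambda(w)}=\max_\mu\,[h_\mu-\beta\chi(\mu)],$$
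where $w$ runs over the words of $\Omega(y)$, $\mu$ runs over its invariant measures, and $\chi(\mu)=\int\ln|f'|\,d\mu$. Thus $h(y)=P_y(0)$. The escape rate from the saddle is defined by $E(y)=-P_y(1)$, and $d(y)=\dim_HK(y)$ is the zero of $P_y$ [14].

Let $\chi_{\min}(y)$ and $\chi_{\max}(y)$ be the extreme values of $\chi(\mu)$. As $q\downarrow y$, the sets $\Omega(q)$ decrease to $\Omega(y)$. By compactness $P_q(\beta)\downarrow P_y(\beta)$, and for each $\eta>0$ there are $q>y$ and $C$ such that
$$n(\chi_{\min}(y)-\eta)-C\le\Lambda_n\le n(\chi_{\max}(y)+\eta)+C\quad\text{on }\Omega(q). \tag{3}$$

The kneading series of a point is
$$\Theta(x,t)=\sum_{n\ge0}\sigma_n(x)t^n,\qquad \sigma_n(x)=\operatorname{sign}(f^n)'(x).$$
We use three known facts. They concern itineraries only, so they are the same for all our maps.

* **(K1)** The function $h$ is continuous and nondecreasing. If $(a,b)$ is a component of $[0,1]\setminus A$, then $h(a)=h(b)$. Moreover $b$ is periodic with orientation-reversing return, and is therefore isolated in $K(b)$ [15, 16]; see also [9].
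* **(K2)** For $y\in A$, we have $\Theta(y,t)>0$ when $0\le t<e^{-h(y)}$. If $h(y)>0$, then $e^{-h(y)}$ is a zero of $\Theta(y,\cdot)$ [15], and this zero is simple [9].
* **(K3)** For $y\in A$ with $h(y)>0$, the function $x\mapsto\Theta(x,e^{-h(y)})$ is nonincreasing on $K(y)$. It is the Milnor–Thurston semiconjugacy to a map of constant slope [15].

## 3. Loss of topological entropy expressed by the kneading series

Let $x<x'$ be surviving points and $N=N(x,x')$. The signs $\sigma_n$ agree at $x$ and $x'$ for $n<N$. Since $f^N$ has a single maximum between them, $\sigma_N(x)=1$ and $\sigma_N(x')=-1$. Therefore
$$\Theta(x,t)-\Theta(x',t)=t^N\big[\Theta(f^Nx,t)+\Theta(f^Nx',t)\big]. \tag{4}$$

Tiozzo [9] compared kneading series to bound the increments of $h$ from above, and from below along special sequences. The next estimate is two-sided for all pairs.

**Proposition 1:** *Let $y\in A$, $y<1$ and $h(y)\ge h_0>0$. For every $x\in K(y)$,*
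$$h(y)-h(x)\asymp\Theta(x,e^{-h(y)}). \tag{5}$$
*If $x\ne y$ and $N=N(x,y)$, then*
$$h(y)-h(x)\asymp e^{-Nh(y)}\big[2h(y)-h(f^Nx)-h(f^Ny)\big]. \tag{6}$$
*The constants depend only on $h_0$.*

Proof: Write $t(a)=e^{-h(a)}$ and consider
$$Q(a,t)=\frac{\Theta(a,t)}{t(a)-t},\qquad a\in A,\quad \tfrac12\le t\le\min\{t(a),e^{-h_0}\}.$$
This domain is compact, and itineraries vary continuously on $A$. When $t(a)<1$,
$$Q(a,t)=-\int_0^1\partial_t\Theta\big(a,t+s(t(a)-t)\big)\,ds,$$
so $Q$ extends continuously to $t=t(a)$. By (K2) it is positive. Hence $Q\asymp1$, with constants independent of $f$. Taking $t=t(y)$ proves (5) for $x\in A$.

Any other $x\in K(y)$ lies in a component $(a,b)$ of the complement of $A$, with $b\le y$. By (K1), $h(a)=h(x)=h(b)$. By (K3), $\Theta(x,t(y))$ lies between its values at $a$ and $b$. This proves (5).

Formula (6) follows from (4) by applying (5) to $x$, $f^Nx$ and $f^Ny$. $\Box$

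**Remark.** With $t=e^{-h(y)}$, the number $t\,\Theta(x,t)$ is the mass of $[x,y]$ under the normalized eigenmeasure used in [1]. At $x=f^2(y)$ it equals $e^h-1$, which is their formula $h=\ln(1+M)$. Proposition 1 compares the whole distribution function of that measure with the staircase.

## 4. Cutting times and the pointwise exponent

Fix $y\in A$ with $y<1$ and $h(y)>0$, and put $t=e^{-h(y)}$. Hofbauer's *cutting times* [17] are
$$S_0=1,\qquad S_{k+1}=S_k+N(f^{S_k}y,y).$$
The sequence stops if $f^{S_k}y=y$. Let
$$\Pi_k=\sum_{n<S_k}\sigma_n(y)t^n .$$

**Lemma 1:** *There are points $r_0<s_0\le r_1<s_1\le\dots\le y$ of $K(y)$ such that $f^{S_k}r_k=f^{S_k}s_k=y$ and $N(r_k,y)=S_k$. The map $f^{S_k}$ sends $[s_k,y]$ monotonically onto $[f^{S_k}y,y]$, with all intermediate images in $X_y$.*

Proof: Let $r_0,s_0$ be the edges of the gap. Suppose $s_k$ is given, and put $N=S_{k+1}-S_k$. The first $N-1$ iterates carry $[f^{S_k}y,y]$ monotonically, inside $X_y$, onto an interval containing $x_c$. The ends of that interval survive, so it contains the closed gap. Pull the two edges back to $[s_k,y]$ and call them $r_{k+1}<s_{k+1}$. $\Box$

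In particular $N(s_k,y)=S_{k+1}$ if $s_k\neq y$. Since $\Theta(y,t)=0$, we have $\Theta(r_k,t)=\Theta(s_k,t)=\Pi_k$. By (4) and (5),
$$h(y)-h(r_k)\asymp h(y)-h(s_k)\asymp\Pi_k=t^{S_k}\,\Theta(f^{S_k}y,t). \tag{7}$$
Thus $y\in G_0$ exactly when the sequence $S_k$ is infinite and $\Pi_k>0$ for all large $k$.

Call $y\in G_0$ *regular* if $\liminf k/S_k>0$. Let $\alpha^-_h(y)$ be the pointwise exponent computed with $z\uparrow y$, that is, for a widening gap.

**Proposition 2:**

*(a) For every $y\in G_0$,*
$$\alpha_h^-(y)=\liminf_{k\to\infty}\frac{-\ln\Pi_k}{\Lambda_{S_{k+1}}(y)}.$$

*(b) For every regular $y$,*
$$\alpha_h(y)=\alpha_h^-(y)=h(y)/\chi^+(y).$$

*(c) The points of $G$ which are not regular form a set of Hausdorff dimension zero.*

Part (b) does not assume that the Lyapunov exponent exists. Call $S_k$ *$M$-short* if $S_{k+1}-S_k\le M$. We need to know that the extreme averages of $\ln|f'|$ are seen at short times.

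**Lemma 2:** *Let $y$ be regular and $\eta>0$. For some $M$, infinitely many $M$-short times satisfy $\Lambda_{S_k}(y)/S_k>\chi^+(y)-\eta$, and infinitely many satisfy $\Lambda_{S_k}(y)/S_k<\chi^-(y)+\eta$.*

Proof: Let $\Phi_n$ be either $\Lambda_n(y)-n\chi^+$ or $n\chi^--\Lambda_n(y)$, so that $\limsup\Phi_n/n=0$. By (2),
$$\Phi_{S_k+j}\le\Phi_{S_k}+\Phi_j+C\qquad(j\le S_{k+1}-S_k).$$
There is $\rho>0$ such that, for large $n$, at least $\rho n$ cutting times lie in $[1,n]$. Given $\tau>0$, choose $M>3/\rho$ with $\Phi_j+C\le\tau j$ for all $j>M$.

At most $n/M+1$ of those cutting times are not $M$-short. Hence the last $M$-short one, $m$, satisfies $m\ge\rho n/2$ for large $n$. The cutting times divide $[m,n]$ into blocks, all longer than $M$ except possibly the first and the last. Summing over the blocks gives
$$\Phi_n\le\Phi_m+\tau n+O_M(1).$$
For infinitely many $n$ we have $\Phi_n\ge-\tau n$, and then $\Phi_m/m\ge-4\tau/\rho-o(1)$. Take $\tau<\rho\eta/4$. $\Box$

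Proof of Proposition 2: (a) For $z\in[r_k,r_{k+1}]$, (7) and (2) give
$$h(y)-h(z)\le C\,\Pi_k,\qquad y-z\ge C^{-1}e^{-\Lambda_{S_{k+1}}(y)}.$$
At $z=s_k$ both bounds are attained up to constants. This proves the formula.

(b) Given $z$ near $y$, replace it by the admissible level between $z$ and $y$ that is closest to $z$. By (K1) this leaves $h(z)$ unchanged, and it does not increase $|z-y|$. If now $z\neq y$ and $N=N(z,y)$, then (6) and (2) give
$$|h(z)-h(y)|\le Ce^{-Nh(y)},\qquad |z-y|\asymp e^{-\Lambda_N(y)}.$$
Thus $\alpha_h^-\ge\alpha_h\ge h/\chi^+$.

At $M$-short times, $f^{S_k}y$ stays a fixed distance below $y$. Since $y\in G_0$, (5) gives
$$\Theta(f^{S_k}y,t)\ge c_M>0. \tag{8}$$
Hence $h(y)-h(r_k)\asymp e^{-S_kh(y)}$ at these times, while $y-r_k\asymp e^{-\Lambda_{S_k}(y)}$. Lemma 2 now gives $\alpha_h^-\le h/\chi^+$.

(c) The symbols of $y$ in places $S_k+1,\dots,S_{k+1}$ copy its initial symbols, with the last one changed. So the cutting times in $[1,n]$ determine the first $n$ symbols.

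Let $y\in G_0$ be irregular and $0<\tau<1/2$. For infinitely many $n$ there are at most $\tau n$ cutting times in $[1,n]$. This leaves at most $e^{ng(\tau)}$ possible prefixes, where $g(\tau)=-\tau\ln\tau-(1-\tau)\ln(1-\tau)$. Each prefix confines $y\le y^+$ to a set of diameter at most $C\kappa^{-n}$. So the irregular points below $y^+$ have dimension at most $g(\tau)/\ln\kappa$. Let $\tau\to0$ and then $y^+\to1$, and recall that $G\setminus G_0$ is countable. $\Box$

**Example 1:** The exceptional set matters even for the gap-tent map. Take the Fibonacci kneading sequence [18], for which $S_k=1,2,3,5,8,\dots$. Put $\gamma_k=\Theta(f^{S_k}y,t)\ge0$. Then $\gamma_0=1/t$, and (4) gives
$$\gamma_k=t^{S_{k-1}}(\gamma_{k+1}+\gamma_{k-1})\qquad(k\ge1).$$
Hence $\gamma_k\ge t^{S_{k-1}}\gamma_{k-1}$ and $\sup_{j\ge k}\gamma_j\le2t^{S_{k-1}}\sup_{j\ge k-1}\gamma_j$. Since $S_0+\dots+S_{k-1}=S_{k+1}-2$, we find that $y\in G_0$ and $-\ln\Pi_k=hS_{k+2}+O(k)$. Therefore
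$$\alpha_h^-(y)=\varphi\,\frac{h(y)}{\ln2},\qquad \varphi=\frac{1+\sqrt5}{2}.$$
The itinerary starts with **RLLRR**, so $y>8/9$ and $h(y)\ge\ln\varphi$. The exponent thus exceeds $1$. Every widening of this gap loses entropy, and yet the one-sided derivative of $h$ is zero.

## 5. Full words and the passage to the parameter space

In this section $b\in A$, $b<1$ and $h(b)>\frac12\ln2$. Put $t=e^{-h(b)}$. A *$b$-interval* is an interval $[x,x']\subset X_b$ with ends in $K(b)$. Its *mass* is $\Theta(x,t)-\Theta(x',t)$. The mass of $X_b$ is $1/t\le2$.

A $b$-interval that misses $x_c$ has one *successor*, its image under $f$, whose mass is $1/t$ times larger. If $[x,x']$ contains $x_c$, it has the **L**-successor $[fx,b]$ and the **R**-successor $[fx',b]$. By (4), their masses add up to $1/t$ times the original mass.

For a word $w$, let $J_w$ be the interval reached from $X_b$ by taking successors along $w$. Equivalently, $J_w=f^{|w|}(I_w)$, where $I_w$ is the set of points which follow $w$ and lie in $X_b$ at times $0,\dots,|w|$. The ends of $J_w$ lie on the orbit of $b$. Hence $I_w\ne\emptyset$ exactly when $w$ is a word of $\Omega(b)$.

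Call $w$ *$b$-full* if $J_w=X_b$. Concatenations of full words are full, and the word **R** is full.

**Lemma 3:** *For each $\eta>0$ there is $L$ such that every $b$-interval of mass at least $\eta$ contains $I_v$ for some full word $v$ of length $L$. In particular, if $J_w$ has mass at least $\eta$, then $wv$ is full for such a $v$. The number $L$ depends only on $\eta$ and on a lower bound for $h(b)-\frac12\ln2$.*

Proof: We use the classical argument for tent maps of slope above $\sqrt2$. Always pass to the heavier successor. While no two consecutive intervals contain $x_c$, every two steps multiply the mass by at least $1/(2t^2)>1$. Masses are at most $2$, so within a bounded time two consecutive intervals contain $x_c$. The second has the form $[x,b]$, and its **R**-successor is $X_b$. Append symbols **R** to reach a common length. $\Box$

**Lemma 4:** *If $b$ is the lower end of a plateau, then $b$ is periodic, and the masses of the nonempty $J_w$ are bounded away from zero.*

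Proof: Here $b\in G_0$. Let $b'$ be the upper end of the plateau and $N=N(b,b')$. By (6), $h(f^Nb)=h(b)$. Since $f^Nb\le b$ and $b\in G_0$, this forces $f^Nb=b$. So there are only finitely many intervals $J_w$.

None of them is a point. Indeed, by induction, near each of its ends $J_w$ is the image of a left neighbourhood of $b$ under an iterate of $f$. A successor could degenerate only if such an image, with its end removed, lay in the gap. This is impossible because $K(b)$ accumulates at $b$.

Finally, distinct points of the cycle have distinct iterates. So one of the two terms on the right of (4) is evaluated at a point below $b$, and it is positive by (5). $\Box$

Copies of survivor sets have been embedded in bifurcation sets by Urbański [5] and Tiozzo [19]. We need a version that produces regular levels.

**Lemma 5:** *Let $b\in G_0$, $a<b$ and $\delta>0$. There are an integer $L$ and a continuous map $z:\Omega(b)\cap K(a)\to(b-\delta,b]$ such that each $z(\xi)$ is regular and $f^j(z(\xi))=\xi$ for some $j\le L$.*

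Proof: Choose $a'\in A\cap(b-\delta,b)$ with $h(a)<h(a')<h(b)$. By (5), $[a',b]$ has positive mass, so it contains some $I_v$ with $v$ full. Put $L=|v|$. Let $x\in I_v$ be the point with $f^Lx=\xi$, and set
$$z=z(\xi)=\max_{0\le j\le L}f^jx .$$
This depends continuously on $\xi$ and lies in $A\cap[a',b]$.

The orbit of $z$ ends in $K(a)$. So $z$ is not periodic, and $\sup_{n\ge1}f^nz<z$. Its cutting times therefore form an infinite sequence with bounded increments. For large $k$ we have $h(f^{S_k}z)\le h(a)<h(z)$, so $\Pi_k>0$ by (5) and (7). Thus $z$ is regular. $\Box$

## 6. Multifractal structure of the entropy devil's staircase

**Proposition 3:** *Let $y\in G$ and $h(y)>\frac12\ln2$.*

*(a) The local exponent is $\tilde\alpha_h(y)=h(y)/\chi_{\max}(y)$.*

*(b) If $h(y)/\chi_{\max}(y)<\alpha<h(y)/\chi_{\min}(y)$, then*
$$\lim_{\delta\to0}\dim_H\{z:|z-y|<\delta,\ \alpha_h(z)=\alpha\}=\inf_{\beta\in\mathbb R}\Big[\beta+\alpha\frac{P_y(\beta)}{h(y)}\Big]. \tag{9}$$
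*For $\alpha\in(0,\infty)$ outside the closure of this range, the limit is zero.*

Proof: We begin with a construction used in both parts. Given $\delta>0$, there is a lower end $b$ of a plateau in $[y,y+\delta)$. Indeed, if $y$ is not one, then $h>h(y)$ to the right of $y$, and we take the plateau through any point of $(y,y+\delta)\setminus A$.

Let $\ell$ be the period of $b$. By Lemmas 3 and 4, every word of $\Omega(y)$ of length $n$ extends to a $b$-full word of length $n+L$ ending in $\mathbf R^\ell$, with $L$ independent of $n$. Choose one extension for each word, and call the resulting set $W_n$.

Let $Y_n\subset\Omega(b)$ be the set of points whose itineraries are concatenations of words of $W_n$. The union of the forward images of $Y_n$ is compact. It misses $b$, because the itinerary of $b$ does not contain $\mathbf R^\ell$. So $Y_n\subset K(a)$ for some $a<b$, and Lemma 5 gives a continuous map $z:Y_n\to(y-\delta,y+\delta)$. By Proposition 2,
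$$\alpha_h(z(\xi))=h(z(\xi))/\chi^+(\xi). \tag{10}$$

(a) Some word $w$ of $\Omega(y)$ of length $n$ has $\Lambda(w)\ge n\chi_{\max}-C$. By this and (3), repeating its extension gives a periodic $\xi\in Y_n$ with Lyapunov exponent $\chi_{\max}+o(1)$ as $n\to\infty$. The same argument applies to $\chi_{\min}$. Hence:

($*$) *There are regular levels tending to $y$ whose Lyapunov exponents exist and tend to $\chi_{\max}(y)$. The same holds for $\chi_{\min}(y)$.*

Since $\tilde\alpha_h(y)\le\liminf_{z\to y}\alpha_h(z)$, we get $\tilde\alpha_h(y)\le h(y)/\chi_{\max}$.

For the converse, by (K1) it suffices to compare admissible levels $z<z'$ near $y$. With $N=N(z,z')$, the bounds (6), (2) and (3) give
$$h(z')-h(z)\le Ce^{-Nh(z')},\qquad z'-z\ge C^{-1}e^{-N(\chi_{\max}+\eta)}.$$
Continuity of $h$ completes the proof of (a).

(b) Put $\chi_0=h(y)/\alpha$ and $H(\chi)=\inf_\beta[P_y(\beta)+\beta\chi]$. The right side of (9) equals $H(\chi_0)/\chi_0$.

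*Upper bound.* Fix $q>y$, $\beta$ and a small $\eta>0$. By Proposition 2(c) we may consider only regular $z$. If $\delta$ is small, such a $z$ in the level set lies in $\Omega(q)$ and has $|\chi^+(z)-\chi_0|<\eta$. So infinitely many of its prefixes $w$ satisfy $|\Lambda(w)/|w|-\chi_0|<\eta$.

The number of such words of length $n$ is at most
$$C\exp\Big(n\big[P_q(\beta)+\beta\chi_0+(|\beta|+1)\eta\big]\Big).$$
Each determines a subset of $\Omega(q)$ of diameter at most $Ce^{-n(\chi_0-\eta)}$. Cover the level set by these sets, let $\eta\to0$ and $q\downarrow y$, and minimize over $\beta$. The limit in (9) is at most $\max\{0,H(\chi_0)/\chi_0\}$. Since $H=-\infty$ outside $[\chi_{\min},\chi_{\max}]$, this also proves the last assertion.

*Lower bound.* For $\chi\in(\chi_{\min},\chi_{\max})$, the function $P_y(\beta)+\beta\chi$ tends to $+\infty$ as $|\beta|\to\infty$. On this interval $H$ is finite and concave, hence continuous. Fix $\eta>0$ with $\chi_0\pm3\eta$ in the interval. Take $\delta$ so small that $|h(z)/\alpha-\chi_0|<\eta$ whenever $|z-y|<\delta$.

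The convex functions $(n+L)^{-1}\ln\sum_{w\in W_n}e^{-\beta\Lambda(w)}$ converge to $P_y(\beta)$. The corresponding infima therefore converge to $H(\chi)$ on the interval. Apply Cramér's large deviation theorem to $m$ independent uniform choices from $W_n$. By (2), concatenation changes $\Lambda$ by $O(1)$ per factor.

Taking first $n$ and then $m$ large, we obtain two sets $V_+,V_-$ of concatenations, of common length $T=m(n+L)$, such that
$$\#V_\pm\ge e^{T[H(\chi_0\pm2\eta)-\eta]},\qquad |\Lambda_T/T-(\chi_0\pm2\eta)|<\eta .$$
The second bound holds at every point of $Y_n$ whose itinerary starts with a word of $V_\pm$.

By (10) we want $\chi^+(\xi)=\psi(\xi)$, where $\psi(\xi)=h(z(\xi))/\alpha$. The target depends on the point, as in the localized problems of Barral and Qu [20]. We reach it by feedback.

Start with any $v_1\in V_+$. To each finite sequence $v_1\dots v_j$ attach a point $\xi_j\in Y_n$ whose itinerary starts with it. If $\Lambda_{jT}(\xi_j)\le jT\psi(\xi_j)$, allow every $v_{j+1}\in V_+$. Otherwise allow every $v_{j+1}\in V_-$. Let $Y\subset Y_n$ be the set of points so obtained.

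For $\xi\in Y$ put $D_j=\Lambda_{jT}(\xi)-jT\psi(\xi)$. Since $|\psi-\chi_0|<\eta$, the increments of $D_j$ are positive for $V_+$ and negative for $V_-$, and they are bounded. By (2) and the continuity of $\psi$, the quantity tested at step $j$ differs from $D_j$ by $o(j)$. Hence $|D_{j+1}|\le\max\{|D_j|,o(j)\}$, so $D_j=o(j)$. Thus $\alpha_h=\alpha$ on $z(Y)$.

Split mass equally among the allowed words at each step. By (2), points of $Y$ that differ within the first $j$ words are at least $C^{-1}e^{-jT(\chi_0+3\eta)}$ apart. The mass distribution principle gives
$$\dim_HY\ge\frac{\min_\pm H(\chi_0\pm2\eta)-\eta}{\chi_0+3\eta}.$$
The set $Y$ is covered by finitely many Lipschitz images of $z(Y)$, so $\dim_Hz(Y)\ge\dim_HY$. Let $\eta\to0$. $\Box$

For the tent map $\chi_{\min}=\chi_{\max}=\ln2$, and (a) is Tiozzo's formula. Whenever $\chi_{\min}<\chi_{\max}$, the concave function $H$ is positive between them, since it is nonnegative there and has maximum $h(y)$. A whole interval of exponents then occurs in every neighbourhood of $y$, each on a set of positive dimension.

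## 7. Staircases of the Fractal Dimension and the Escape Rate

When the slope varies, $d$ and $E$ are no longer determined by the kneading sequence. We estimate the increments of the pressure directly.

**Lemma 6:** *Let $y\in G_0$, $h(y)>\frac12\ln2$, and suppose that*
$$P_y(\beta_0)+\beta_0\chi>0\quad\text{for all }\chi\in[\chi_{\min}(y),\chi_{\max}(y)]. \tag{11}$$
*Then $z\mapsto P_z(\beta)$ is continuous at $y$ for $\beta$ near $\beta_0$, and the following hold uniformly in such $\beta$.*

*(i) For admissible $a<b$ near $y$ and $N=N(a,b)$,*
$$P_b(\beta)-P_a(\beta)\le Ce^{-\beta\Lambda_N(b)-NP_b(\beta)}.$$
*If $(a,b)$ contains no admissible level, the left side is zero.*

*(ii) For each $M$ and all large $M$-short cutting times of $y$,*
$$P_y(\beta)-P_{r_k}(\beta)\ge c_Me^{-\beta\Lambda_{S_k}(y)-S_kP_y(\beta)}.$$

Proof: Give each word the weight $\omega(w)=e^{-\beta\Lambda(w)-p|w|}$, so that $\omega(uv)\asymp\omega(u)\omega(v)$. By (11) and (3), there are $q>y$, $\theta>0$ and a bounded neighbourhood $\mathcal N$ of $(\beta_0,P_y(\beta_0))$ such that
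$$\omega(w)\le Ce^{-\theta|w|}\quad\text{for all words of }\Omega(q)\text{ and all }(\beta,p)\in\mathcal N. \tag{12}$$
We write $P_a$ for $P_a(\beta)$. Let $Z_a(p)$ be the total weight of the words of $\Omega(a)$, and $F_a(p)$ that of the $a$-full words. Both sums include the empty word.

*Step 1.* We claim that, uniformly for admissible $a$ near $y$ and for $(\beta,p)\in\mathcal N$ with $p>P_a$,
$$Z_a(p)\asymp F_a(p)\asymp\frac1{p-P_a}. \tag{13}$$
By submultiplicativity, the words of length $n$ have total weight at least $C^{-1}e^{n(P_a-p)}$. Full words can be concatenated freely, so those of length $n$ have total weight at most $Ce^{n(P_a-p)}$. It remains to show that $Z_a\le CF_a$. We use a decomposition in the spirit of [17, 21].

Choose $m$ with $2^{1/m}<e^{\theta/2}$. Since $y\in G_0$ and $h$ is continuous, (5) provides $\eta\in(0,1)$ with the following property. For $a$ near $y$, each $a$-interval $[x,a]$ of mass below $\eta$ is so close to $y$ that all its points share their first $m$ symbols.

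Write a word of $\Omega(a)$ as $uv$, where $u$ is the longest prefix for which $J_u$ has mass at least $\eta$. Along $v$, each choice between two successors leads to an interval $[x,a]$ of mass below $\eta$. The next $m$ symbols are then forced. So for given $u$ there are at most $2^{1+k/m}$ words $v$ of length $k$, and by (12) their weights have a bounded sum.

By Lemma 3, $u$ extends to a full word by a fixed number of symbols. This gives $Z_a\le CF_a$ and proves (13).

*Step 2.* Let $a<b$ be admissible and near $y$. Suppose that $(\beta,P_b)\in\mathcal N$ and $P_a<P_b$, and take $p=P_b$. Let $W$ be the common prefix of $a$ and $b$, of length $N-1$. Every point of $(a,b]$ follows $W$.

Read an orbit of $\Omega(b)$ until it exceeds $a$, then read off $W$, and repeat. This writes each word of $\Omega(b)$ as
$$u_0Wu_1W\cdots u_jW',$$
where $W'$ is a prefix of $W$ and the orbit stays in $[f(b),a]$ during each $u_i$.

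For $a,b$ near $y$ we have $f^2(b)>f(a)$. So during $u_i$ all points after the first lie in $X_a$. Deleting the first and last symbols of $u_i$ therefore leaves a word of $\Omega(a)$. It follows that
$$Z_b(p)\le C'Z_a(p)\sum_{j\ge0}\big[C\omega(W)Z_a(p)\big]^j .$$
But $Z_b(P_b)=\infty$ by submultiplicativity. Hence $C\omega(W)Z_a(p)\ge1$, and (13) gives the inequality in (i).

Applying it with $b=y$ and using (12) shows that the pressure is continuous from below at $y$. Continuity from above was noted in Section 2. The assumption $(\beta,P_b)\in\mathcal N$ therefore holds for all $b$ near $y$ and $\beta$ near $\beta_0$.

Suppose now that $(a,b)\cap A=\emptyset$. An ergodic equilibrium state $\mu$ of $\Omega(b)$ has entropy $P_b+\beta\chi(\mu)$, which is positive by (12). So $\mu$ has no atoms, and by (K1) its support omits $b$. The maximum of the support is admissible, hence at most $a$. Thus $P_a=P_b$.

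*Step 3.* Let $S_k$ be $M$-short and put $a=\max K(r_k)$. Then $P_a=P_{r_k}$, and $a\to y$ as $k\to\infty$. By (8) and Lemma 3, the interval $[f^{S_k}y,y]$ contains $I_v$ for a $y$-full word $v$ whose length depends only on $M$ and $y$. Let $w$ consist of the first $S_k$ symbols of $y$, and put $U=\mathbf Rwv$.

By Lemma 1, the inverse branch along $wv$ sends $X_y$ into $[s_k,y]\subset(a,y]$, with all intermediate images in $X_y$. The inverse branch along **R** then sends this interval close to the right edge of the gap, and so into $X_a$ when $k$ is large.

Let $u_1,\dots,u_j$ be $a$-full words, and pull back the point $a$ along $u_1U\cdots u_jU$. The resulting orbit stays in $X_y$, so this concatenation is a word of $\Omega(y)$. The orbit first exceeds $a$ at time $|u_1|+1$. The word therefore determines $u_1$, and in the same way $u_2,\dots,u_j$.

Consequently, for $p>P_y$,
$$\infty>Z_y(p)\ge\sum_{j\ge1}\big[c\,\omega(U)F_a(p)\big]^j .$$
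So $c\,\omega(U)F_a(p)<1$. By (13), $p-P_a\ge c_M\,\omega(w)$ for $p$ close to $P_y$. Letting $p\downarrow P_y$ proves (ii). $\Box$

**Proposition 4:** *Let $y\in G_0$ and $h(y)>\frac12\ln2$.*

*(a) For all $a<b$ near $y$ we have $d(b)-d(a)\le C(b-a)^{d(b)}$. Moreover $\tilde\alpha_d(y)=d(y)$, and $\alpha_d(y)=d(y)$ if $y$ is regular.*

*(b) Suppose that $E(y)<\chi_{\min}(y)$. Then $\tilde\alpha_E(y)=1-E(y)/\chi_{\min}(y)$, and $\alpha_E(y)=1-E(y)/\chi^-(y)$ if $y$ is regular.*

Proof: By the second assertion of Lemma 6(i), upper bounds on increments need only be checked for admissible levels.

(a) Condition (11) holds for $\beta_0=d(y)>0$. The slopes of $\beta\mapsto P_a(\beta)$ lie between two negative constants. So $d$ is continuous at $y$, and
$$d(b)-d(a)\asymp P_b(d(b))-P_a(d(b)).$$
Since $P_b(d(b))=0$, Lemma 6(i) and (2) give the stated inequality. Both exponents are therefore at least $d(y)$.

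If $y$ is regular, Lemmas 2 and 6(ii) give $d(y)-d(r_k)\ge c\,(y-r_k)^{d(y)}$ for infinitely many $k$. Hence $\alpha_d(y)=d(y)$. By ($*$), regular levels accumulate at $y$ in all cases, so $\tilde\alpha_d(y)\le d(y)$.

(b) The hypothesis is (11) for $\beta_0=1$. Lemma 6(i) and (2) give
$$E(a)-E(b)\le C\,(b-a)\,e^{NE(b)},\qquad b-a\asymp e^{-\Lambda_N(b)}.$$
Taking one of $a,b$ equal to $y$ yields $\alpha_E\ge1-E/\chi^-$. Using (3) for general pairs yields $\tilde\alpha_E\ge1-E/\chi_{\min}$.

For regular $y$, Lemma 6(ii) at the short times of Lemma 2 gives $\alpha_E\le1-E/\chi^-$. By (3) and the continuity of $E$ at $y$, the hypothesis persists at nearby levels. Applying the pointwise formula to the levels in ($*$) gives $\tilde\alpha_E\le1-E/\chi_{\min}$. $\Box$

The variational principle always gives $E\le\chi_{\min}$, so the hypothesis of (b) excludes only the case of equality.

**Example 2:** Let $f$ be the skew tent map with $x_c=1/3$, and let $y=21/23$. This level has itinerary $(\mathbf{RLR})^\infty$ and is the lower end of the golden plateau. The saddle consists of the sequences without **LL**. So $e^{P_y(\beta)}$ is the positive root of
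$$\lambda^2=(2/3)^\beta\lambda+(2/9)^\beta,$$
and $\chi_{\min}=\ln\frac32$, $\chi_{\max}=\frac12\ln\frac92$. The three local exponents are different:
$$\tilde\alpha_h=\frac{2\ln\varphi}{\ln(9/2)}\approx0.64,\qquad \tilde\alpha_E=1-\frac{\ln\frac{3}{1+\sqrt3}}{\ln(3/2)}\approx0.77,\qquad \tilde\alpha_d=d\approx0.83,$$
where $(2/3)^d+(2/9)^d=1$. The bound of [12], applied to $f$, gives at best $\ln\varphi/\ln3\approx0.44$ for the entropy.

By Proposition 3, every value strictly between $\tilde\alpha_h$ and $\ln\varphi/\ln\frac32\approx1.19$ is a pointwise exponent of $h$ near $y$. In particular $h'=0$ on a subset of $G$ of positive dimension. For the symmetric tent map this is impossible, by Proposition 2.

**Remark.** For the tent map, the condition $h>\frac12\ln2$ means $\varepsilon<1/6$. Wider gaps are reached by renormalization. Let $x_*$ be the interior fixed point and $y_1$ the level with itinerary $\mathbf{RLR}^\infty$. After rescaling, $f^2$ on $[x_*,y_1]$ belongs to our class; this is why we allowed $f(x_c)>1$. For $y<y_1$ its survivor set has twice the entropy and the same dimension. Iterating, Propositions 3 and 4 apply to every positive entropy other than the values $2^{-m}\ln2$, with $\Omega(y)$ replaced by the orbit of the renormalized saddle.

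## 8. Practical Conclusions

Suppose a channel is operated at a regular level, for instance at the end of a plateau where the gap is widest. Widening the gap by $\delta$ reduces the capacity by at most $\delta^{h/\chi^+-o(1)}$, and this exponent is sharp. Among maps with the same kneading sequence, the most robust are thus those whose gap edge has the smallest Lyapunov exponent.

The gap-tent map hides the differences between the three staircases. With variable slope the entropy becomes multifractal. The law "exponent equals value" survives for the dimension.

Some boundary cases remain open. We have not determined the two-sided pointwise exponents at irregular levels, or the spectrum (9) at the two ends of its range. Proposition 4 does not cover the upper ends of plateaus, or the escape rate when $E=\chi_{\min}$.

## Appendix: The piecewise differentiable approximations of the gap-tent entropy

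For the gap-tent map, let $T_n$ be the length of the set of points of $[2\varepsilon,1-\varepsilon]$ that survive $n$ steps. Let $M_n$ be the fraction of this set that lies in $[4\varepsilon,1-\varepsilon]$, where points have two preimages. The approximations of [1] are
$$h_n=\ln(1+M_n)=\ln(2T_{n+1}/T_n).$$
It was noticed there that they oscillate at $\varepsilon=1/6$, and conjectured that they converge to $h$ in $L^1$.

**Proposition 5:** *For $1/6\le\varepsilon<1/5$ and all $k\ge1$,*
$$e^{h_{2k+1}}+2e^{-h_{2k}}=3 .$$
*Consequently $h_n$ does not converge to $h$ at any $\varepsilon\in[1/6,\varepsilon_*)$, where $\varepsilon_*\approx0.17509$ is the smallest gap with zero entropy. Nor does it converge to $h$ in $L^1$.*

Proof: The map sends $B_1=[2/3,1-\varepsilon]$ onto $B_0=[2\varepsilon,2/3]$ with slope $-2$. The gap lies in $B_0$. The rest of $B_0$ is sent into $B_1$, since $4\varepsilon\ge2/3$.

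Let $\tau_n$ be the length of the part of $B_0$ that survives $n$ steps. Then $T_n=\tau_n+\tau_{n-1}/2$. Points of $B_0$ are lost only at odd steps, so $\tau_{2k}=\tau_{2k-1}$. Hence $T_{2k}=\frac32\tau_{2k}$ and
$$3T_{2k+1}=2T_{2k+2}+T_{2k}.$$
Dividing by $T_{2k+1}$ gives the identity.

If $h_{2k}$ and $h_{2k+1}$ both tend to $h$ along a subsequence, then $e^h+2e^{-h}=3$, so $h$ is $0$ or $\ln2$. This is false on $[1/6,\varepsilon_*)$. Convergence in $L^1$ would give such a subsequence almost everywhere. $\Box$

## References

1. K. Życzkowski and E. M. Bollt, On the entropy devil's staircase in a family of gap-tent maps, *Physica D* 132 (1999); arXiv:chao-dyn/9807013.
2. E. Bollt, Y.-C. Lai and C. Grebogi, Coding, channel capacity, and noise resistance in communicating with chaos, *Phys. Rev. Lett.* 79 (1997).
3. J.-C. Ban, C.-H. Hsu and S.-S. Lin, Devil's staircase of gap maps, *Int. J. Bifurcation Chaos* 13 (2003).
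4. M. Misiurewicz, Entropy of maps with horizontal gaps, *Int. J. Bifurcation Chaos* 14 (2004).
5. M. Urbański, On Hausdorff dimension of invariant sets for expanding maps of a circle, *Ergodic Theory Dynam. Systems* 6 (1986).
6. M. Demers and P. Wright, Behavior of the escape rate function in hyperbolic dynamical systems, *Nonlinearity* 25 (2012); arXiv:1112.4812.
7. C. Liu and L. Liao, Survivor set of Gauss map with a hole at 1, arXiv:2610.14534.
8. C. Carminati and G. Tiozzo, The local Hölder exponent for the dimension of invariant subsets of the circle, *Ergodic Theory Dynam. Systems* 37 (2017); arXiv:1410.5761.
9. G. Tiozzo, The local Hölder exponent for the entropy of real unimodal maps, *Sci. China Math.* 61 (2018); arXiv:1707.01575.
10. R. Kuang, B. Li and Y. Xiao, The Hausdorff dimension of the survivor set, arXiv:2604.23737.
11. J. Kewarth, The local Hölder exponent of core entropy, arXiv:2611.36712.
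12. O. F. Bandtlow and H. H. Rugh, Entropy continuity for interval maps with holes, *Ergodic Theory Dynam. Systems* 38 (2018); arXiv:1510.06043.
13. N. Dobbs and N. Mihalache, Diabolical entropy, *Comm. Math. Phys.* 365 (2019); arXiv:1610.02563.
14. P. Raith, Hausdorff dimension for piecewise monotonic maps, *Studia Math.* 94 (1989).
15. J. Milnor and W. Thurston, On iterated maps of the interval, *Lecture Notes in Math.* 1342, Springer (1988).
16. A. Douady, Topological entropy of unimodal maps: monotonicity for quadratic polynomials, in *Real and Complex Dynamical Systems*, Kluwer (1995).
17. F. Hofbauer, The topological entropy of the transformation $x\mapsto ax(1-x)$, *Monatsh. Math.* 90 (1980).
18. M. Lyubich and J. Milnor, The Fibonacci unimodal map, *J. Amer. Math. Soc.* 6 (1993).
19. G. Tiozzo, Topological entropy of quadratic polynomials and dimension of sections of the Mandelbrot set, *Adv. Math.* 273 (2015).
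20. J. Barral and Y.-H. Qu, Localized asymptotic behavior for almost additive potentials, *Discrete Contin. Dyn. Syst.* 32 (2012).
21. V. Climenhaga and D. J. Thompson, Intrinsic ergodicity beyond specification: $\beta$-shifts, $S$-gap shifts, and their factors, *Israel J. Math.* 192 (2012).
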